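# Generators and Constraints for the Poisson Algebras of 3D Superintegrable Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed the two maximally superintegrable 3D systems of Fordy and Huang in an infinite family, almost all of whose members are not conformally flat. For each member we find all local first integrals which are polynomial in momenta. If the least degree of a fifth integral is $d\ge2$, the full Poisson algebra has a minimal presentation with $2d+7$ generators and $(d+2)(2d+1)$ constraints. The systems of Fordy and Huang have $d=2$. We list their 20 constraints, which answers their question about a minimal generating set. The determination of all integrals holds in every dimension and has a quantum counterpart.

## 1 Introduction

The argument of this paper has two stages. In Sections 2 and 3 we find every polynomial first integral of a family of Hamiltonian systems, in any dimension. In Sections 4–6 we restrict to 3 degrees of freedom, where we can give the resulting algebras a minimal presentation.

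Throughout, an *integral* means a first integral which is polynomial in momenta. A system with $f$ degrees of freedom is *maximally superintegrable* if it has $2f-1$ functionally independent integrals (see the review [14]). To close their Poisson algebra one usually needs more than $2f-1$ generators, which are then tied by polynomial *constraints*. A complete description of the algebra must show that no integral and no constraint has been missed.

Fordy and Huang [9] used a realisation of $\mathfrak{sl}(2)$ to construct two maximally superintegrable systems in 3D, one of constant curvature and one flat. They closed the algebras with 11 and 12 functions, and found eight and seven constraints respectively, mostly from the Jacobi identity. In their conclusions they asked for the general structure of these algebras, and for a minimal set of generators of the constraints.

We solve this problem for the whole family

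$$H=y\cdot y+\sum_{j=1}^3\frac{(n_jh+c_j)^2}{x_j^2},\tag{1.1}$$

in which none of the three numerators vanishes identically. Here $x$ lies on the unit 2-sphere, with momentum $y$, and $h$ is conjugate to a third coordinate $z$. The system is maximally superintegrable exactly when the $n_j$ are commensurate. They can then be normalised as non-negative integers, and we put

$$d=\max\big\{n_1,n_2,n_3,\tfrac12(n_1+n_2+n_3)\big\}.\tag{1.2}$$

Our main result is Proposition 4.1: *for $d\ge2$, the algebra of all integrals is minimally presented by $2d+7$ generators and $(d+2)(2d+1)$ constraints.*

The main step is in Section 3. By following trajectories which bounce off the singular walls $x_j=0$, we find exactly which leading terms an integral can have. No restriction is placed on its degree or on the form of its coefficients. In 3D these leading terms form a semigroup ring, whose generators and relations are counted in Section 4.

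In Section 5 we write down the 20 constraints of the systems of [9], which turn out to be the same for both. In Section 6 we show that only two of the superintegrable metrics (1.1) are conformally flat, and we add a potential which breaks the symmetry in $z$. Earlier work is compared with ours in remarks following the results.

## 2 The basic setup

### 2.1 The Hamiltonians

We work with complex variables, so as to cover all signatures. Let $N\ge3$ and let $x,y\in\mathbb C^N$ satisfy $x\cdot x=1$, $x\cdot y=0$. Let $z\in\mathbb C^r$ have conjugate momenta $h\in\mathbb C^r$, and put

$$H=y\cdot y+\sum_{j=1}^N\frac{\mu_j^2}{x_j^2},\qquad \mu_j=n_j\cdot h+c_j,\tag{2.1}$$

with constants $n_j\in\mathbb C^r$, $c_j\in\mathbb C$. We assume that the $n_j$ span $\mathbb C^r$ and that no $\mu_j$ vanishes identically. If $c_jn_j=0$ for all $j$, then $H$ is a sum of kinetic and potential energies. Otherwise it also has a vector potential.

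Fix a point at which all $x_j\ne0$ and the kinetic energy is non-degenerate. We denote by $\mathcal A$ the Poisson algebra of integrals whose coefficients are holomorphic near this point.

We use two standard facts about Killing tensors, regarded as functions on phase space.

**(K1)** The Killing equation of any rank prolongs to a linear connection [2]. Hence a local Killing tensor of an analytic metric is analytic, and can be continued along any path on which the metric is regular.

**(K2)** Every local Killing tensor of the sphere is a polynomial in the $L_{jk}=x_jy_k-x_ky_j$ [16].

### 2.2 Doublets of $\mathfrak{sl}(2)$

The flow of $\frac12H$, with time $\tau$, is

$$\dot x_j=y_j,\qquad \dot y_j=\frac{\mu_j^2}{x_j^3}-Hx_j,\qquad \dot z=\sum_j\omega_jn_j,\qquad\text{where}\quad\omega_j=\frac{\mu_j}{x_j^2}.\tag{2.2}$$

It follows that the *doublets* $a_j^\pm=(x_j,\ y_j\pm i\mu_j/x_j)^T$ satisfy

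$$\dot a_j^\pm=(M\mp i\omega_j)\,a_j^\pm,\qquad M=\begin{pmatrix}0&1\\-H&0\end{pmatrix}\in\mathfrak{sl}(2).\tag{2.3}$$

Since $M$ is constant along trajectories, this integrates the motion. In terms of the initial data, put

$$u_j^\pm(\tau)=x_j\cos(\sqrt H\tau)+\Big(y_j\pm\frac{i\mu_j}{x_j}\Big)\frac{\sin(\sqrt H\tau)}{\sqrt H}.$$

Then

$$x_j(\tau)^2=u_j^+u_j^-,\qquad z(\tau)=z+\frac1{2i}\sum_jn_j\log\frac{u_j^+}{u_j^-}.\tag{2.4}$$

### 2.3 Building integrals

Write $[a,b]=\det(a,b)$ and $v_j=(x_j,y_j)^T$, so that $L_{jk}=[v_j,v_k]$. For $\kappa=(\kappa_1,\dots,\kappa_N)$, let $\mathcal P_\kappa$ be spanned by the monomials in the $L_{jk}$ in which each $v_j$ occurs $\kappa_j$ times. The sum of these spaces is direct, even on our constrained phase space. Indeed, $SL(2)$ preserves the $L_{jk}$, and brings any $(x,y)$ with $x\cdot x\neq0$ to a point where $x\cdot x=1$, $x\cdot y=0$.

For $m\in\mathbb C^r$, we call $(\kappa,m)$ *admissible* if

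$$n_j\cdot m\in\{-\kappa_j,\,-\kappa_j+2,\dots,\kappa_j\},\qquad j=1,\dots,N.\tag{2.5}$$

We define the algebra

$$\mathcal S=\bigoplus_{(\kappa,m)\ \text{admissible}}e^{im\cdot z}\,\mathcal P_\kappa ,$$

and refer to $m$ as the *frequency*.

Given a monomial $G\in e^{im\cdot z}\mathcal P_\kappa$ of $\mathcal S$, replace $\frac12(\kappa_j+n_j\cdot m)$ occurrences of $v_j$ by $a_j^+$ and the others by $a_j^-$. We call the result $\hat G$ a *lift* of $G$. It has the same degree in momenta as $G$.

*Every lift is an integral.* In the derivative of a determinant, the traceless matrix $M$ of (2.3) drops out. The remaining terms contribute $-i\sum_j(n_j\cdot m)\omega_j\hat G$, which is cancelled by the derivative of $e^{im\cdot z}$.

**Remark 2.1** (comparison with the literature). The system (2.1) is a Kaluza–Klein reduction (see [8]) of the geodesic flow on $S^{2N-1}$, and the determinants $[a_j^\pm,a_k^\pm]$ come from $\mathfrak{so}(2N)$. For $N=3$ they are the classical forms of the intertwining operators of [5]. The existence of the lifts therefore rests on known ideas. Our task is to show that the reduced system has no other integrals, even locally.

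## 3 The complete Poisson algebra

To make the problem homogeneous, we introduce a variable $s$ of degree 1 and replace $c_j$ by $c_js$. Let $\tilde{\mathcal A}$ be the graded algebra of integrals which are polynomial in $(y,h,s)$. Setting $s=1$ identifies its part of degree $p$ with the elements of $\mathcal A$ of degree at most $p$.

We may regard $s$ as the momentum of one more cyclic coordinate. Homogeneous elements of $\tilde{\mathcal A}$ are then Killing tensors of $H+\gamma s^2$. We choose the constant $\gamma$ so that the determinant $\Delta(x)$ of this quadratic form is non-zero at the base point. By (K1), smooth local integrals of any real form of (2.1) are analytic, so they are included in $\mathcal A$.

### 3.1 Reflection at the walls

**Proposition 3.1** (leading terms). *Expand $0\ne F\in\tilde{\mathcal A}$ as $\sum h^as^bG_{ab}(x,y,z)$, and let $\sigma$ be the least value of $|a|+b$ which occurs. Then $G_{ab}\in\mathcal S$ whenever $|a|+b=\sigma$.*

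*Proof.* We may take $F$ to be homogeneous.

*Step 1: restriction to a line.* Put $(h,s)=t(h^0,s^0)$, with $(h^0,s^0)$ chosen so that no $\mu_j$ vanishes for $t\neq0$. Then $F=t^\sigma F_t$, where $F_t$ is polynomial in $t$ and

$$F_0=G=\sum_{|a|+b=\sigma}(h^0)^a(s^0)^bG_{ab}.$$

The function $F_t$ is conserved by (2.2) for $t\ne0$, and hence also for $t=0$. In that limit $z$ is constant and $x$ moves on a great circle. By (K2), $G$ is a finite sum $\sum_\kappa G_\kappa$, where $G_\kappa\in\mathcal P_\kappa$ has coefficients depending on $z$. By (K1) these coefficients are entire.

*Step 2: continuation to a wall.* Rescale $(h^0,s^0)$ so that $\mu_1=t$. Choose a generic point $(0,x'_0)$ of the wall $x_1=0$. Near it, the other $x_j$ are non-zero and $\Delta$ is a power of $x_1$ times a non-vanishing function. Take the half $\operatorname{Re}x_1>0$ of a small ball about this point, and let $\Omega$ be its product with $\mathbb C^r$.

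The metric is regular on the simply connected set $\Omega$, and its set of regular points is connected. By (K1), $F$ can be continued holomorphically to $\Omega$. The formula for $G$ persists there.

*Step 3: a limit of trajectories.* For small $\varepsilon>0$, take the initial data

$$x=\big(\varepsilon,\sqrt{1-\varepsilon^2}\,x'\big),\qquad y=\xi\big(\sqrt{1-\varepsilon^2},-\varepsilon x'\big)+(0,y'),\qquad t=\varepsilon\eta .$$

Here $x'\cdot x'=1$, $x'\cdot y'=0$, and $(x',y',\xi,\eta)$ is close to $(x'_0,0,1,0)$. Write $\xi\pm i\eta=\rho e^{\pm i\theta}$. As $\varepsilon\to0$,

$$y_1\pm i\mu_1/x_1\to\rho e^{\pm i\theta},\qquad H\to\rho^2+y'\cdot y'.$$

Fix a small $\tau_0>0$, independent of $\varepsilon$. For $0<\tau\le\tau_0$, both terms of $u_1^\pm$ are small and lie in the sector $|\arg|<\pi/4$. The same is then true of $u_1^\pm$ and, by (2.4), of $x_1(\tau)$. For $j>1$, $u_j^\pm$ stays close to $x_j$. The trajectory therefore remains in $\Omega$.

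At $\tau=\tau_0$ we have $u_1^+/u_1^-\to e^{2i\theta}$, and $u_j^+/u_j^-\to1$ for $j>1$. Hence $z(\tau_0)\to z+\theta n_1$. Also $(x,y)(\tau_0)$ tends to the point at time $\tau_0$ of the great circle with initial data $\big((0,x'),(\rho,y')\big)$. This limit point lies over $\Omega$, where $F_t$ is continuous. Since $F_t$ and $G$ are conserved,

$$\lim_{\varepsilon\to0}F_{\varepsilon\eta}(x,y,z)=\sum_\kappa\rho^{\kappa_1}\,G_\kappa\big((0,x'),(1,y'),z+\theta n_1\big).\tag{3.1}$$

*Step 4: polynomiality.* For each $\varepsilon$, the function on the left of (3.1) is a polynomial in $(\xi,\eta)$, of degree at most $\deg F$. So is its limit. The coefficient of $\rho^p$ on the right is therefore a form of degree $p$ in $\cos\theta$ and $\sin\theta$.

Thus $\sum_{\kappa_1=p}G_\kappa$ is annihilated by

$$\prod_{l\in\{-p,\,-p+2,\dots,p\}}(n_1\cdot\partial_z-il)$$

on an open set of great circles, and so identically. Since the sum of the $\mathcal P_\kappa$ is direct, the same operator annihilates each $G_\kappa$ with $\kappa_1=p$.

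This argument applies at every wall. The commuting operators $n_j\cdot\partial_z$ therefore generate a finite-dimensional space from $G_\kappa$, on which they are simultaneously diagonalisable. As the $n_j$ span $\mathbb C^r$, each joint eigenfunction lies in some $e^{im\cdot z}\mathcal P_\kappa$, and its eigenvalues satisfy (2.5).

Hence $G\in\mathcal S$ for generic $(h^0,s^0)$, and so each coefficient $G_{ab}$ of $G$ lies in $\mathcal S$. ∎

### 3.2 A basis of integrals

**Proposition 3.2** (all the integrals). *Choose a basis of $\mathcal S$ consisting of monomials $G$, and one lift of each. The products $h^a\hat G$ with $|a|+\deg G\le p$ form a basis of the integrals of degree at most $p$. The algebra $\tilde{\mathcal A}$ is free over $\mathbb C[h,s]$, with*

$$\tilde{\mathcal A}/(h,s)\cong\mathcal S.\tag{3.2}$$

*In particular, $\mathcal A$ is finitely generated, so its Poisson relations close polynomially.*

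*Proof.* Let $F\in\tilde{\mathcal A}$ be homogeneous of degree $p$. By Proposition 3.1, we can raise its order of vanishing in $(h,s)$ by subtracting a combination of the $h^as^b\hat G$ of degree $p$. That order cannot exceed $p$ unless $F=0$, so these products span $\tilde{\mathcal A}$. They are independent, because their lowest order terms $h^as^bG$ are. This proves the statements about bases, and (3.2).

The exponents of the admissible monomials are the points of a lattice which lie in a rational polyhedral cone. By Gordan's lemma $\mathcal S$ is finitely generated. The lifts of its generators, together with $h$, generate $\mathcal A$. ∎

Let $\Lambda$ be the group of those $m\in\mathbb C^r$ for which the $n_j\cdot m$ are integers with even sum.

**Proposition 3.3** (superintegrability). *The system (2.1) is maximally superintegrable if and only if $\Lambda$ spans $\mathbb C^r$. The frequencies of its integrals are the elements of $\Lambda$, and the least degree at frequency $m$ is*

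$$\max\Big\{\max_j|n_j\cdot m|,\ \tfrac12\sum_j|n_j\cdot m|\Big\}.$$

*Proof.* The space $\mathcal P_\kappa$ is non-zero exactly when $\sum\kappa_j$ is even and no $\kappa_j$ exceeds half of this sum. Its elements then have degree $\frac12\sum\kappa_j$. Minimising this subject to (2.5) gives the second statement.

If $\Lambda$ does not span, all integrals are invariant under some translation of $z$, as well as under the flow. They cannot then have maximal rank.

If $\Lambda$ spans, take $2N-3$ independent functions among the $L_{jk}^2$, and $r$ monomials with independent frequencies. Their lifts, together with $h$ and $s$, are independent at generic points of $h=s=0$. They are therefore generically independent, and by homogeneity we may put $s=1$. This gives $2(N-1+r)-1$ independent integrals. ∎

### 3.3 The flat case

Suppose that $n_N=0$. For $j<N$ put $X_j=x_j/x_N$ and $Y_j=x_Ny_j-y_Nx_j$. Then (2.2) gives

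$$x_N^2\dot X_j=Y_j,\qquad x_N^2\dot Y_j=\frac{\mu_j^2}{X_j^3}-c_N^2X_j,\qquad x_N^2\dot z=\sum_{j<N}\frac{\mu_jn_j}{X_j^2}.$$

Up to a change of time, this is the flow of

$$H^\flat=\sum_{j<N}\Big(Y_j^2+c_N^2X_j^2+\frac{\mu_j^2}{X_j^2}\Big).\tag{3.3}$$

This is Appell's central projection (see [1]), with $z$ carried along. It is locally invertible and linear in momenta. Hence $H$ and $H^\flat$ have the same integrals, with the same degrees and the same constraints. Only the Poisson brackets differ.

### 3.4 The quantum case

With $\nabla^2$ the Laplacian of $S^{N-1}$, put

$$\mathsf H=-\nabla^2+\sum_j\frac{\hat\mu_j^2-\frac14}{x_j^2},\qquad \hat\mu_j=-i\,n_j\cdot\partial_z+c_j .$$

**Proposition 3.4** (quantum symmetries). *If all $n_j\ne0$, the local differential operators commuting with $\mathsf H$ have a basis whose principal symbols are the $h^a\hat G$, taken at $c=0$.*

*Proof.* Give $S^{2N-1}$ the coordinates $x_je^{i\varphi_j}$. After conjugation by $(x_1\cdots x_N)^{1/2}$, minus its Laplacian has the form of $\mathsf H$ plus a constant, with $\hat\mu_j$ replaced by $-i\partial_{\varphi_j}$.

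The functions $e^{i(\pm\varphi_j\pm\varphi_k)}[a_j^\pm,a_k^\pm]$ are symbols of rotations. A lift therefore determines a product of rotations $e^{i\lambda\cdot\varphi}D(x,\partial_x,-i\partial_\varphi)$, where $\lambda_j=n_j\cdot m$. Its commutation with the Laplacian is a polynomial identity in $-i\partial_\varphi$. Since $\hat\mu_je^{im\cdot z}=e^{im\cdot z}(\hat\mu_j+\lambda_j)$, the operator $e^{im\cdot z}D(x,\partial_x,\hat\mu)$ commutes with $\mathsf H$.

Conversely, the principal symbol of any symmetry is an integral of (2.1) with $c=0$. Proposition 3.2 applies to that system, since $n_j\neq0$, and we conclude by induction on the order. ∎

## 4 Generators and constraints in 3D

We now take $N=3$, $r=1$, which is (1.1). By Proposition 3.3, maximal superintegrability means that the $n_j$ have rational ratios. We rescale $z$, change the signs of the $\mu_j$ and permute the indices, so that

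$$\Lambda=\mathbb Z,\qquad 0\le n_1\le n_2\le n_3 .$$

Thus $n$ is a coprime triple of integers, doubled if its sum is odd. There are four independent integrals which commute with $h$. The least degree of a fifth, which cannot commute with $h$, is the number $d$ of (1.2). Every $d\geq2$ occurs, for example with $n=(1,d-1,d)$.

### 4.1 The generators

The functions $L_1=L_{23}$, $L_2=L_{31}$, $L_3=L_{12}$ are algebraically independent. So $\mathcal S$ has the basis $e^{imz}L^\alpha$, where $(\alpha,m)$ runs through the semigroup

$$\Sigma=\big\{(\alpha,m)\in\mathbb Z_{\ge0}^3\times\mathbb Z:\ \kappa_j\ge|m|n_j,\ \ \kappa_j\equiv mn_j\ (\mathrm{mod}\ 2)\big\}.$$

Here $\kappa_j=\alpha_k+\alpha_l$, with $\{j,k,l\}=\{1,2,3\}$. The congruences define a lattice $\Gamma$ of index 4 in $\mathbb Z^4$, and the inequalities define a cone. We write $\mathbf e_j$ for the unit vectors and $\mathbf 1=(1,1,1)$.

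Suppose that $d\ge2$. At frequency 0 we select the monomials

$$L_1^2,\qquad L_2^2,\qquad L_3^2,\qquad L_1L_2L_3.\tag{4.1}$$

At frequencies $\pm1$ we select $e^{\pm iz}L^\alpha$, for the following $d+1$ values of $\alpha$.

**Case 1:** $n_3<n_1+n_2$. Here all $n_j>0$ and $\sum(d-n_j)=d$. We take

$$\alpha^0=(d-n_1,\,d-n_2,\,d-n_3)\qquad\text{and}\qquad\alpha^0+t(\mathbf 1-2\mathbf e_j),\quad 1\le t\le d-n_j,\quad j=1,2,3.\tag{4.2a}$$

**Case 2:** $n_3\ge n_1+n_2$. Here $d=n_3$. We take

$$\alpha=(t,\,d-t,\,\alpha_3),\quad 0\le t\le d,\qquad\text{with }\alpha_3\text{ least such that }(\alpha,1)\in\Sigma.\tag{4.2b}$$

These $2d+6$ elements are indecomposable in $\Sigma$. For (4.1), this is because every non-zero element of $\Sigma$ has degree at least 2.

For the others, suppose that $(\alpha,1)$ has $\kappa_j=n_j>0$ and is a sum of two elements of $\Sigma$. Both summands must satisfy $\kappa_j=mn_j$, so both have $m\ge0$. One of them therefore has $m=\kappa_j=0$, and is a multiple of $(2\mathbf e_j,0)$. In Case 1 this holds for two values of $j$, so that summand is zero. In Case 2 it holds for $j=3$, and the summand is zero by the choice of $\alpha_3$. The symmetry $m\mapsto-m$ deals with frequency $-1$.

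### 4.2 A bound on the multiplicity

Let $\mathfrak m$ be the ideal of $\mathcal S$ spanned by the non-constant monomials. We show that

$$\operatorname{mult}\mathcal S:=\lim_{p\to\infty}\frac{4!}{p^4}\dim\mathcal S/\mathfrak m^p\ \le\ 2d+4.\tag{4.3}$$

Consider a simplicial cone spanned by four elements of $\Sigma$, which generate a sublattice of index $\iota$ in $\Gamma$. Each point of $\Gamma$ in this cone is one of $\iota$ representatives in $\Sigma$, plus a non-negative integer combination of the four elements. At most $\iota\binom{p+3}4$ of the corresponding monomials lie outside $\mathfrak m^p$. By symmetry, it is therefore enough to cover the half $m\ge0$ of our cone by simplicial cones of total index $d+2$.

This half is the closed cone over $\Pi\times\{1\}$, where $\Pi=\{\alpha\in\mathbb R^3_{\ge0}:\kappa_j\ge n_j\}$. We cover $\Pi$ by two kinds of piece:

- an *octant* $\{\alpha\ge\alpha^0\}$. Its cone is spanned by $(\alpha^0,1)$ and the three $(2\mathbf e_j,0)$, and has index 2;
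- a *$j$-prism*, which is a segment $[\beta,\beta']$ plus $\mathbb R_{\ge0}\mathbf e_k+\mathbb R_{\ge0}\mathbf e_l$. Its cone is spanned by $(\beta,1)$, $(\beta',1)$, $(2\mathbf e_k,0)$, $(2\mathbf e_l,0)$, and has index $|\beta_j-\beta_j'|$.

**Case 1.** If $\alpha\in\Pi$ is not in the octant at $\alpha^0$, then $\alpha_j=\alpha_j^0-t$ for some $j$, with $0<t\le d-n_j$. The inequalities defining $\Pi$ give $\alpha_k\ge\alpha_k^0+t$ and $\alpha_l\ge\alpha^0_l+t$. So $\alpha$ lies in the $j$-prism on the segment from $\alpha^0$ to $\alpha^0+(d-n_j)(\mathbf 1-2\mathbf e_j)$. The total index is $2+\sum(d-n_j)=d+2$.

**Case 2.** Consider the broken line

$$\beta(t)=\big(t,\ d-t,\ \max\{0,\,n_2-t,\,n_1-d+t\}\big),\qquad0\le t\le d .$$

Its vertices, at $t=0,\,n_2,\,d-n_1,\,d$, satisfy $(\beta(t),1)\in\Sigma$. Put $\alpha^0=\beta(n_2)$, and let $\alpha\in\Pi$.

- If $\alpha_1<n_2$, then $\alpha\ge\beta(\alpha_1)$. So $\alpha$ lies in the 1-prism on the part $t\le n_2$.
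- If $\alpha_2<d-n_2$, then $\alpha\ge\beta(d-\alpha_2)$. So $\alpha$ lies in a 2-prism on one of the segments with $t\ge n_2$.
- Otherwise $\alpha\ge\alpha^0$.

The total index is $n_2+(d-n_2)+2=d+2$. This proves (4.3).

### 4.3 The constraints

We weight each generator by its degree in momenta. A presentation *respects degrees* if every integral of degree $p$ is a polynomial of weight at most $p$ in the generators, and every constraint of weight $p$ is a combination of the listed ones with all terms of weight at most $p$. Such presentations correspond to homogeneous presentations of $\tilde{\mathcal A}$ over $\mathbb C[s]$.

**Proposition 4.1** (minimal presentation). *Let $d\ge2$.*

1. *The algebra $\mathcal A$ of all integrals of (1.1) is generated by $2d+7$ elements: $h$ and the lifts of the monomials (4.1), (4.2).*
2. *The ideal of constraints between them is generated by $(d+2)(2d+1)$ elements.*
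3. *This presentation respects degrees, and among such presentations neither number can be lowered. When $c=0$, neither can be lowered in any presentation.*
4. *Any $(d+2)(2d+1)$ homogeneous constraints generate the ideal, provided that their quadratic parts at $h=s=0$ are linearly independent.*

*Proof.* We first show that $\mathcal S$ is Gorenstein. The ring of the lattice points of a pointed rational cone is Cohen–Macaulay (Hochster). It is Gorenstein if the interior lattice points form a translate of the semigroup (Danilov, Stanley). For both statements see [4, Section 6.3].

Our cone is cut out by the nine forms $\alpha_j$ and $\frac12(\kappa_j\pm mn_j)$. These are integer valued on $\Gamma$, and all equal 1 at $(\mathbf 1,0)$. The interior lattice points are therefore exactly $(\mathbf 1,0)+\Sigma$, as required.

Let $\nu$ be the minimal number of generators of $\mathcal S$, which is the number of indecomposable elements of $\Sigma$. By Section 4.1, $\nu\ge2d+6$.

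Localise at $\mathfrak m$ and factor out four generic linear combinations of these generators. They form a regular sequence, and the quotient $\bar{\mathcal S}$ has vector space dimension $\operatorname{mult}\mathcal S$ [4, Sections 4.6, 4.7]. It is a Gorenstein local algebra, whose maximal ideal $\bar{\mathfrak m}$ has $g=\nu-4$ minimal generators. Its socle is one-dimensional and $g\geq2$, so $\bar{\mathfrak m}^2\ne0$. With (4.3), this gives

$$2d+4\ \ge\ \dim\bar{\mathcal S}\ \ge\ 1+g+1\ \ge\ 2d+4 .$$

Equality holds throughout. Thus $\nu=2d+6$, so (4.1) and (4.2) generate $\mathcal S$. Moreover $\dim\bar{\mathfrak m}^2=1$ and $\bar{\mathfrak m}^3=0$.

Since the socle is $\bar{\mathfrak m}^2$, multiplication defines a non-degenerate quadratic form on $\bar{\mathfrak m}/\bar{\mathfrak m}^2$. In an orthonormal basis $t_1,\dots,t_g$, we have the relations

$$t_at_b=0\quad(a<b),\qquad t_a^2=t_1^2\quad(a>1).$$

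These force all cubic monomials to vanish, so they define $\bar{\mathcal S}$. They are independent quadrics, and their number is

$$\tfrac12g(g+1)-1=(d+2)(2d+1).$$

Reduction by our regular sequence takes a minimal set of relations of $\mathcal S$ to a minimal set for $\bar{\mathcal S}$. So $\mathcal S$ has exactly this many minimal relations, and their quadratic parts are independent. By the graded Nakayama lemma, any equally large set of homogeneous relations with independent quadratic parts also generates.

Finally, $h,s$ is a regular sequence in $\tilde{\mathcal A}$ with quotient $\mathcal S$, by Proposition 3.2. Hence $h$, together with any homogeneous elements which reduce to (4.1) and (4.2), minimally generates $\tilde{\mathcal A}$ over $\mathbb C[s]$. If $I$ is the ideal of constraints, then $I/(h,s)I$ is the ideal of relations of $\mathcal S$. Nakayama's lemma now gives all the statements about presentations which respect degrees.

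When $c=0$, the algebra $\mathcal A$ is itself graded, with $\mathcal A/(h)\cong\mathcal S$. Localising at the ideal of elements of positive degree gives the same lower bounds for every presentation. ∎

The proof also gives a way to write the constraints down. For each monomial of $\mathcal S$ which is a product of two generators, choose a longest factorisation, and equate to it every other factorisation with two factors. The quadratic parts of these relations are a basis of the kernel of $\operatorname{Sym}^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3$, so they form a minimal set. The corrections in $h$ and $c_j$ then follow from the subtraction process of Proposition 3.2.

**Remark 4.2** (the case $d=1$). The only remaining triple is $n=(0,1,1)$. Here $\alpha_2\equiv\alpha_3$ (mod 2), whilst $\alpha_1+\min(\alpha_2,\alpha_3)-|m|$ is even and non-negative. So $\mathcal S$ is generated by $e^{\pm iz}L_1$, $e^{\pm iz}L_2L_3$, $L_2^2$ and $L_3^2$. Being Gorenstein of codimension 2, it is a complete intersection. Thus $\mathcal A$ has 7 generators and 2 constraints.

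**Remark 4.3** (comparison with the literature). The integrals of frequency 0 are those of the generic system on the sphere, which realise the Racah algebra (see [11]). Complete defining relations for the associated centraliser of $\mathfrak{sl}(2)$ were given in [7], and closure for deformed versions was recently obtained in [12]. Like [9], these papers start from a prescribed algebra or a prescribed set of integrals. Proposition 4.1 concerns all local integrals, for systems whose fifth integral has arbitrarily high degree. Gorenstein rings whose multiplicity is the codimension plus two were studied by Sally [15], and the count of quadrics above is the standard one for such rings.

## 5 The two systems of Fordy and Huang

In this section $k_1k_2\ne0$, and $H$, $h_1$, $F_i$ denote the functions of [9, Sections 6.1, 6.2].

For symmetric $2\times2$ matrices, we put

$$\langle X,Y\rangle=\tfrac12(X_{11}Y_{22}+X_{22}Y_{11})-X_{12}Y_{12},\qquad X\times Y=\tfrac12(X\epsilon Y-Y\epsilon X),\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

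The matrices $\epsilon X$ multiply like pure quaternions, so the usual identities for scalar and vector products hold. Also $\langle X,X\rangle=\det X$, and for any matrix $R$,

$$\langle R^TXR,R^TYR\rangle=(\det R)^2\langle X,Y\rangle,\qquad R^TXR\times R^TYR=\det R\;R^T(X\times Y)R.\tag{5.1}$$

For each system we give matrices $\mathsf a$, $\mathsf b$, $R$, with determinants $-k_1$, $-k_2$, $-h_1$. We then define

$$A=R^T\mathsf aR,\qquad B=R^T\mathsf bR,\qquad C=-R^T(\mathsf a\times\mathsf b)R,\qquad T=\langle\mathsf a,\mathsf b\rangle.\tag{5.2}$$

### 5.1 The constant curvature case

Here

$$H=q_1^2\Big(p_1^2-p_2^2-p_3^2+\frac{k_1}{q_2^2}+\frac{k_2}{q_3^2}\Big),\qquad h_1=-2(q_1p_1+q_2p_2+q_3p_3).$$

With $w=q_2^2+q_3^2-q_1^2$, put

$$x_1=\frac{q_2}{q_1},\qquad x_2=\frac{q_3}{q_1},\qquad x_3e^{iz/2}=\frac1{q_1},\qquad x_3e^{-iz/2}=-\frac w{q_1}.$$

Then $dx\cdot dx+\frac14x_3^2dz^2=(dq_2^2+dq_3^2-dq_1^2)/q_1^2$. So $-H$ is (1.1), with $n=(0,0,2)$ and $(c_1^2,c_2^2,c_3)=(-k_1,-k_2,0)$. In particular $d=2$. We take

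$$\mathsf a=\begin{pmatrix}p_2^2-\frac{k_1}{q_2^2}&-q_2p_2\\-q_2p_2&q_2^2\end{pmatrix},\qquad
\mathsf b=\begin{pmatrix}p_3^2-\frac{k_2}{q_3^2}&-q_3p_3\\-q_3p_3&q_3^2\end{pmatrix},\qquad
R=\begin{pmatrix}1&w\\0&-h_1\end{pmatrix}.$$

To see their meaning, multiply all doublets by the unimodular matrix $\left(\begin{smallmatrix}q_1&0\\-p_1&1/q_1\end{smallmatrix}\right)$. The columns of $R$ are then $e^{iz/2}a_3^+$ and $-e^{-iz/2}a_3^-$. The matrices $\mathsf a$ and $\mathsf b$ represent the quadratic forms $\xi\mapsto[\xi,a_j^+][\xi,a_j^-]$, for $j=1,2$.

Hence $h_1$ is a multiple of $h$, and the functions (5.2) are integrals, by the argument of Section 2.3. At $h=s=0$, and up to non-zero constants, $T$ reduces to $L_3^2$. The entries of $A$, $B$, $C$ reduce to $e^{imz}L_2^2$, $e^{imz}L_1^2$, $e^{imz}L_1L_2L_3$ respectively, with $m=1,0,-1$. These are exactly the monomials (4.1) and (4.2b).

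### 5.2 The flat case

In the flat coordinates of [9],

$$H=2P_1P_3-P_2^2+\frac{k_1}{Q_2^2}+k_2(1+Q_2^2-2Q_1Q_3),\qquad h_1=2(Q_3P_3-Q_1P_1).$$

Put $X_1=Q_2$, $X_2e^{iz/2}=\sqrt2\,Q_1$ and $X_2e^{-iz/2}=-\sqrt2\,Q_3$. Then $k_2-H$ is (3.3), with $n=(0,2,0)$ and $(c_1^2,c_2,c_3^2)=(-k_1,0,-k_2)$. We take

$$\mathsf a=\begin{pmatrix}P_2^2-\frac{k_1}{Q_2^2}&-Q_2P_2\\-Q_2P_2&Q_2^2\end{pmatrix},\qquad
\mathsf b=\begin{pmatrix}-k_2&0\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}2Q_3&Q_1\\-2P_1&-P_3\end{pmatrix}.$$

This time multiply the doublets by $\left(\begin{smallmatrix}1/x_3&0\\-y_3&x_3\end{smallmatrix}\right)$. The columns of $R$ are then constant multiples of $e^{\mp iz/2}a_2^\mp$, whilst $\mathsf a$ and $\mathsf b$ come from $a_1^\pm$ and $a_3^\pm=(1,\pm ic_3)^T$. The conclusions of Section 5.1 follow, with the indices 2 and 3 exchanged.

Table 1 expresses (5.2) in the notation of [9].

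*Table 1. The generators, with matrices listed as $(X_{11},X_{12},X_{22})$.*

| | Constant curvature | Flat |
|---|---|---|
| $A$ | $(F_1,\ H+F_5-k_1-\frac14h_1^2,\ F_3)$ | $(F_1,\ -F_5-2k_1,\ F_3)$ |
| $B$ | $(F_2,\ H+F_6-k_2-\frac14h_1^2,\ F_4)$ | $(F_2,\ H+F_{10}-k_2,\ F_4)$ |
| $C$ | $(F_7,\ F_8,\ F_9)$ | $(F_8,\ \frac12(F_6-F_7),\ F_9)$ |
| $2T$ | $H+F_5+F_6-\frac14h_1^2$ | $F_{10}$ |

### 5.3 The 20 constraints

**Proposition 5.1** (the minimal set of constraints). *For both systems, every integral is a polynomial in the 11 functions $h_1$, $T$, $A_{ab}$, $B_{ab}$, $C_{ab}$. The ideal of constraints is generated by*

$$\langle A,A\rangle=-k_1h_1^2,\qquad\langle B,B\rangle=-k_2h_1^2,\qquad\langle A,B\rangle=Th_1^2,\qquad A\times B=h_1C,\tag{5.3a}$$

$$\langle A,C\rangle=\langle B,C\rangle=0,\qquad A\times C=h_1(TA+k_1B),\qquad B\times C=-h_1(k_2A+TB),\tag{5.3b}$$

$$\langle C,Z\rangle^2=(k_1k_2-T^2)h_1^2\langle Z,Z\rangle+k_2\langle A,Z\rangle^2+2T\langle A,Z\rangle\langle B,Z\rangle+k_1\langle B,Z\rangle^2,\tag{5.3c}$$

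*where (5.3c) holds identically in the symmetric matrix $Z$. The three lines contain 6, 8 and 6 constraints, of degrees 4, 5 and 6. For no values of the parameters with $k_1k_2\neq0$ do fewer than 11 generators, or fewer than 20 constraints between these generators, suffice.*

*Proof.* Equations (5.3a) are instances of (5.1). Equations (5.3b) follow from (5.1), the orthogonality of $\mathsf a\times\mathsf b$ to its factors, and the identity

$$X\times(\mathsf a\times\mathsf b)=\langle X,\mathsf b\rangle\mathsf a-\langle X,\mathsf a\rangle\mathsf b .$$

With $Z=R^T\zeta R$, equation (5.3c) says that $\langle\mathsf a\times\mathsf b,\zeta\rangle^2$ is the Gram determinant of $\mathsf a,\mathsf b,\zeta$.

At $h_1=k_1=k_2=0$, the quadratic parts of the constraints are their left-hand sides. These are $\det A$, $\det B$, the six products of entries of $C$, and four independent bilinear forms in each of the pairs $(A,B)$, $(A,C)$, $(B,C)$. They are linearly independent, so Proposition 4.1, with $d=2$, shows that the lists of generators and constraints are complete.

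For fixed $k_1,k_2$, none of the constraints has a constant or linear term, and their quadratic parts remain independent. So the variety they define has an 11-dimensional tangent space at the origin, and the algebra needs 11 generators. The quadratic parts of any generating set of the ideal must span a 20-dimensional space, so the ideal needs 20. ∎

**Remark 5.2** (comparison with the literature). In the constant curvature case, the constraint $J_{136}$ of [9] is the off-diagonal entry of $A\times B=h_1C$, and $J_{159}=4\langle A,C\rangle$. By Proposition 5.1, the constraints listed in [9] cannot generate the ideal in either case. The functions (5.2) are joint invariants of two linear and two quadratic binary forms, and identities of the type (5.3) are classical (see [3, 10]). The content of the proposition is that these account for all integrals and all constraints of the two systems.

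## 6 Adding potentials: beyond conformal flatness

The metric of (1.1) is $g+dz^2/V$, where $g$ is the round metric on $S^2$ and $V=\sum n_j^2/x_j^2$. It is positive definite for real $x$ and $z$.

**Proposition 6.1** (conformal flatness). *With $n$ normalised as in Section 4, this metric is conformally flat only for $n=(0,0,2)$ and $n=(0,1,1)$.*

*Proof.* The metric is conformal to the product $Vg+dz^2$. The Cotton tensor of this product vanishes exactly when the Gaussian curvature of $Vg$ is constant. That curvature is $(1-\frac12\nabla^2\log V)/V$, and it tends to $-1/n_j^2$ at a wall with $n_j\ne0$. So the non-zero $n_j$ must be equal.

This leaves the two stated triples, for which $Vg$ is hyperbolic, and $n=(2,2,2)$. For the last, at $x_1=x_2=x_3$ we have $V=36$ and $\nabla^2\log V=16$. The curvature there is $-7/36\ne-1/4$. ∎

We can break the symmetry in $z$ without raising the degree of the fifth integral. Take $c=0$, and write a lift of frequency 1 and degree $d$ as $e^{iz}(U+ihW)$, where $U$ and $W$ are polynomial in $y$ and $h^2$. Also put

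$$w_{jk}=n_k\frac{x_j}{x_k}-n_j\frac{x_k}{x_j},\qquad\text{so that}\qquad[a_j^\pm,a_k^\pm]=L_{jk}\pm ihw_{jk}.$$

**Proposition 6.2** (an additional potential). *For any constant $b$, the Hamiltonian*

$$H_b=y\cdot y+VK,\qquad K=h^2+\frac b{\sin^2z},$$

*has the five independent integrals*

$$K,\qquad L_{jk}^2+Kw_{jk}^2\quad(j<k),\qquad F=U\cos z-Wh\sin z,$$

*where $h^2$ is replaced by $K$ in $U$ and $W$.*

*Proof.* The function $K$ is conserved, and $(x,y)$ moves as in (2.2), with $h^2$ replaced by $K$. So $L_{jk}^2+Kw_{jk}^2$ is conserved.

When $b=0$, the derivative of $U+ihW$ is $-ihV(U+ihW)$. Separating the even and odd parts in $h$, and then replacing $h^2$ by $K$, gives

$$\dot U=KVW,\qquad\dot W=-VU.$$

We also have $\dot z=Vh$ and $\frac d{d\tau}(h\sin z)=VK\cos z$. Hence $\dot F=0$. The leading parts of the five integrals are their values at $b=0$, and these are independent, as in Proposition 3.3. ∎

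For $n=(1,1,2)$ we have $d=2$, and the lift $e^{iz}[a_1^+,a_3^+][a_2^+,a_3^+]$ gives

$$F=(L_{13}L_{23}-Kw_{13}w_{23})\cos z-(L_{13}w_{23}+L_{23}w_{13})\,h\sin z .$$

Thus

$$H_b=y\cdot y+\Big(\frac1{x_1^2}+\frac1{x_2^2}+\frac4{x_3^2}\Big)\Big(h^2+\frac b{\sin^2z}\Big)$$

has five independent *quadratic* integrals, on a Riemannian 3-manifold which is not conformally flat. When $b=0$, its algebra again has 11 generators and 20 constraints.

**Remark 6.3** (comparison with the literature). Lifts of planar superintegrable systems to non-conformally flat 3D spaces were studied in [6]. Such a lift automatically inherits four integrals. For (1.1), Proposition 3.3 decides when there is a fifth, and gives its least degree. A maximally superintegrable system on a non-conformally flat 4D space, with higher order integrals, is given in [13].

## 7 Conclusions

We have found all the integrals of the systems (2.1) and (3.3), by comparing their polynomial dependence on momenta with the scattering at each singular wall. In 3D the leading terms form a Gorenstein semigroup ring, and the size of a minimal presentation depends only on the degree $d$ of the fifth integral. For the two systems of [9], the functions found there generate all integrals, and the minimal set of constraints is (5.3).

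Several problems remain. We have proved finite closure for these families only, not for arbitrary superintegrable systems. For $N>3$ or $r>1$, Proposition 3.2 gives a basis, but we do not have a minimal presentation. Nor have we determined the full algebra of $H_b$ when $b\neq0$. Finally, the argument of Proposition 3.1 treats one wall at a time, so it would be interesting to replace the coordinate planes by the mirrors of a general reflection group.
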